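\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PF}{\noindent\textsc{Proof:\quad}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{\textbf{Bound states in strips and layers\\ with a weak rough deformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We study the Dirichlet Laplacian on a strip or
layer one wall of which is displaced by a small, compactly supported
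function. No regularity is required beyond openness of the region. We
prove a two-term asymptotic formula for the ground state, uniform in the
shape of the deformation, and characterize the profiles for which it
reduces to the second-order expansion known in the smooth case. The
leading term is also obtained without compact support. For deformations
that preserve the volume we find the optimal constants in the existence
and non-existence conditions of Exner and Vugalter, in both dimensions,
and we show that a profile outside $H^{1/2}$ never produces a weakly
bound state.}
\end{quote}

\section{Introduction}

A straight Dirichlet strip or layer has no discrete spectrum, but an
arbitrarily small bulge creates an eigenvalue. When the wall moves
outwards in some places and inwards in others, the two effects compete.
The outcome is well understood for smooth walls. This paper is concerned
with arbitrary ones.

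Let $N=1$ for strips and $N=2$ for layers, and scale the width to $\pi$.
We consider
$$
 \Omega_h:=\{(x,u)\in\R^N\times\R:\ -h(x)<u<\pi\}.
$$
Here $h$ is a \emph{profile}, by which we mean a bounded lower
semicontinuous function; semicontinuity says just that $\Omega_h$ is open.
Write the bottom of the Dirichlet spectrum as $1-m_h^2$, with $m_h:=0$ if
there is no spectrum below~$1$. We measure the binding by
$\mu(h):=\mu_{m_h}$, where $\mu_0:=0$ and
$$
 \mu_m:=\pi m\quad(N=1),\qquad \mu_m:=\frac{\pi^2}{\ln(1/m)}\quad(N=2).
$$
For a layer, for instance, the ground-state energy is
$1-e^{-2\pi^2/\mu(h)}$.

Let $\av v:=\int v\,dx$. For $v\in C_0^\infty(\R^N)$ it is known that
\begin{equation}\label{smooth}
 \mu(\lambda v)=\big(\lambda\av v-\lambda^2Q(v)+\cO(\lambda^3)\big)_+
 \qquad\text{as }\lambda\to0+,
\end{equation}
with an explicit quadratic form $Q$. The first term for strips is due to
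Bulla, Gesztesy, Renger and Simon \cite{BGRS}. Borisov, Exner, Gadyl'shin
and Krej\v{c}i\v{r}\'{\i}k \cite{BEGK} obtained it for layers and computed
$Q$ in both dimensions. The critical case $\av v=0$ had been studied for
strips by Exner and Vugalter \cite{EV}. They proved that there is no
weakly bound state if
\begin{equation}\label{EV1}
 \supp v\subset[-b,b],\qquad b<\sqrt3\,\pi/4,
\end{equation}
and that there is one if
\begin{equation}\label{EV2}
 \|v'\|^2<c_0\|v\|^2,\qquad c_0\approx0.25 .
\end{equation}
An account of the subject is given in \cite[Chap.~6]{EK}.

Later work has treated small obstacles and other singular perturbations of
a prescribed form \cite{Ga,Na1}, a box-shaped wall in a Neumann strip
\cite{CDN}, higher-order terms for conformally deformed strips
\cite{ABFJZ}, walls tuned to preserve a threshold resonance \cite{Na2},
and eigenvalue estimates for layers \cite{KV}. For soft waveguides the
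leading term is known for continuous profiles \cite{EKL}. For hard walls,
the proofs of (\ref{smooth}) straighten the region and therefore
differentiate $v$. We know of no version of (\ref{smooth}) for general
profiles, nor of the optimal constants in (\ref{EV1}) and (\ref{EV2}).

Our first goal is to remove the smoothness assumption altogether.
Theorem~\ref{main} states that for all profiles with $|h|\le\delta$
supported in a fixed ball,
\begin{equation}\label{intro}
 \mu(h)=\Big(\av h-\cD(h)-\cR(h)
 +\cO\big(\sqrt\delta\,(\cD(h)+\|h\|^2+\delta|\av h|)\big)\Big)_+ .
\end{equation}
Here $\cR$ is an explicit quadratic form, bounded in $L^2$, and $\cD(h)$ is
the Dirichlet energy of the disturbance which the wall causes to a uniform
field in a half-space. The profile need not have the form $\lambda v$, so
steps, slits, narrow bumps and fast oscillations are all covered. This is
proved in Sec.~2.

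Our second goal, pursued in Sec.~3, is to find out how far the smooth
theory extends. The first term of (\ref{smooth}) is correct for every
compactly supported profile. It remains correct for integrable profiles
having an integrable Lipschitz minorant, although not for all smooth
integrable ones. The second term is correct if and only if $v$ belongs to
$H^{1/2}$ and has a one-sided approximation property, which continuity does
not guarantee. In the critical case the best constant in (\ref{EV2}) is
$3/4$. The best constant in (\ref{EV1}) is the radius at which a Neumann
window acquires its second eigenvalue. Both statements hold for layers as
well.

Several ingredients have precedents. For isolated eigenvalues of bounded
domains, corrections to Hadamard's formula under non-smooth perturbations
were studied by Kozlov and by Kozlov and Thim \cite{Ko,KT}. Energies of the
same kind as $\cD$ are familiar from the theory of small obstacles. The
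area between a boundary and its inner Lipschitz approximation was used by
Rodin and Warschawski in the angular derivative problem, see \cite{Sa}. The
critical widths of a window in a strip were analyzed in \cite{BEG}.

\section{Locally deformed strips and layers}

Functions are real-valued. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the
$L^2$ and $L^1$ norms, $\hat g$ for the unitary Fourier transform in $x$,
and $B_R$ for the open ball of radius $R$ about the origin of $\R^N$. We put
$|g|_{1/2}^2:=\int|\xi||\hat g|^2d\xi$. For $g\in H^{1/2}$ this is the
infimum of the Dirichlet integrals of the $H^1$ extensions of $g$ to a
half-space.

\subsection{The transverse problem}

For $y\in H^1(0,\pi)$ with $y(\pi)=0$ let
$t_\xi[y]:=\int_0^\pi(y'^2+(|\xi|^2-1)y^2)\,du$. If $\xi\ne0$, this form is
positive definite on $H_0^1(0,\pi)$. Its minimum under the condition
$y(0)=1$ is therefore attained at the solution of the Euler equation, and
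equals $-y'(0)$, that is,
\begin{equation}\label{Lambda}
 \Lambda(\xi):=\sqrt{1-|\xi|^2}\,\cot\big(\pi\sqrt{1-|\xi|^2}\big)
 =\frac1\pi+\frac2\pi\sum_{j=1}^\infty
 \Big(1-\frac{j^2}{|\xi|^2+j^2-1}\Big).
\end{equation}
As a function of $|\xi|^2>0$, $\Lambda$ is strictly increasing and strictly
concave, and it vanishes at $|\xi|^2=3/4$.

Let $\mathcal Y$ be the subspace of those $y$ which are orthogonal to
$\sin u$. For $y\in\mathcal Y$ we have
$t_\xi[y+c\sin u]=t_\xi[y]-2cy(0)+\frac\pi2|\xi|^2c^2$. Minimizing over $c$
we find
\begin{equation}\label{Lperp}
 \min\{t_\xi[y]:\ y\in\mathcal Y,\ y(0)=1\}
 =\Lambda_\bot(\xi):=\Lambda(\xi)+\frac2{\pi|\xi|^2}.
\end{equation}
By (\ref{Lambda}), $\Lambda_\bot(\xi)-|\xi|$ is bounded and
$\Lambda_\bot(\xi)\to\frac3{2\pi}$ as $\xi\to0$. Hence
$t_0[y]\ge\frac3{2\pi}y(0)^2$ on $\mathcal Y$, while $t_0[y]\ge3\|y\|^2$ if
in addition $y(0)=0$. Thus $t_0$ is positive on $\mathcal Y\setminus\{0\}$,
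and compactness of the embedding $H^1\subset L^2$ gives
\begin{equation}\label{coerc}
 t_0[y]\ge c\|y\|_{H^1}^2,\qquad y\in\mathcal Y .
\end{equation}

\subsection{Separation of the lowest mode}

In this subsection $h$ is any profile with $|h|\le\delta$, where
$\delta>0$ is small, and all constants are absolute. Put
$$
 q_m[\psi]:=\int_{\Omega_h}\big(|\nabla\psi|^2-(1-m^2)\psi^2\big),\qquad
 e_m[f]:=\|\nabla f\|^2+m^2\|f\|^2 .
$$
Then $q_m\ge0$ on $H_0^1(\Omega_h)$ if and only if $m\ge m_h$. Comparison
with the straight region of width $\pi+\delta$ gives $m_h^2\le\delta$.

We leave the wall where it is and cut the region at $u=2\delta$. Let
$$
 T:=\{(x,u):\ -h(x)<u<2\delta\}.
$$
Put $\chi(u):=\sin\frac{\pi(u-2\delta)}{\pi-2\delta}$ for $u\ge2\delta$ and
$\chi(u):=0$ otherwise. For $f\in H^1(\R^N)$ let $\cA(f)$ be the set of
$\phi\in H^1(\Omega_h)$ such that
$$
 \psi:=f(x)\sin u+\phi\in H_0^1(\Omega_h),\qquad
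 \int_{2\delta}^\pi\phi(\cdot,u)\chi(u)\,du=0 .
$$
Every $\psi\in H_0^1(\Omega_h)$ has exactly one such decomposition. With
$y(x,t):=\phi\big(x,2\delta+(1-\frac{2\delta}\pi)t\big)$ we define
$$
 p[\phi]:=\int_T|\nabla\phi|^2
 +\int_{\R^N\times(0,\pi)}\big(|\nabla y|^2-y^2\big).
$$
We have $y(x,\cdot)\in\mathcal Y$ and
$\phi(x,u)^2\le(\pi+\delta)\int_{-h}^\pi\phi_u^2\,du$. So (\ref{coerc})
implies
\begin{equation}\label{pcoerc}
 \|\phi\|_{H^1(\Omega_h)}^2\le Cp[\phi],\qquad
 \int_T\phi^2\le C\delta\,p[\phi].
\end{equation}

\begin{lemma}\label{split}
If $m^2\le\delta$, $\phi\in\cA(f)$ and $\psi=f\sin u+\phi$, then
$$
 q_m[\psi]=\frac\pi2e_m[f]-\frac12\av{f^2\sin2h}+p[\phi]
 +\cO\big(\delta^{3/2}e_m[f]+\delta^{1/2}p[\phi]\big).
$$
\end{lemma}
\PF The extension of $\psi$ by zero is absolutely continuous on almost
every vertical line. Hence $\phi=f\sin h$ at $u=-h(x)$ for a.e.\ $x$,
whatever the regularity of $h$. Integrating
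$\psi_u^2-\psi^2=f^2\cos2u+2f(\phi\cos u)_u+\phi_u^2-\phi^2$ over $u$, we
get the identity
\begin{align*}
 q_m[\psi]={}&-\frac12\av{f^2\sin2h}
 +\int_{\Omega_h}\big(|\nabla f|^2+m^2f^2\big)\sin^2u+q_m[\phi]\\
 &+2\int_{\Omega_h}\big(\nabla f\cdot\nabla_x\phi+m^2f\phi\big)\sin u .
\end{align*}
The second term is $(\frac\pi2+\cO(\delta^3))e_m[f]$. The third is
$(1+\cO(\delta))p[\phi]$ by (\ref{pcoerc}). In the last one the
orthogonality condition lets us replace $\sin u$ by
$\sin u-\chi(u)=\cO(\delta)$. That term is thus bounded by
$C\delta\,e_m[f]^{1/2}p[\phi]^{1/2}
\le C(\delta^{3/2}e_m[f]+\delta^{1/2}p[\phi])$.\qed

\subsection{The half-space problem}

For the rest of Sec.~2 assume that $\supp h\subset B_R$; constants may
depend on $R$. Put $B:=B_{R+2}$ and fix $\eta\in C_0^\infty(B)$ with
$0\le\eta\le1$ and $\eta=1$ on $B_{R+1}$.

Let $\Pi_h:=\{(x,u):u>-h(x)\}$. We call $\Phi\in H^1(\Pi_h)$
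\emph{admissible} if $u+\Phi$ vanishes on $\partial\Pi_h$, in the sense
that $\zeta(u+\Phi)\in H_0^1(\Pi_h)$ for all
$\zeta\in C_0^\infty(\R^{N+1})$. Define
\begin{equation}\label{D}
 \cD(h):=\inf\Big\{\int_{\Pi_h}|\nabla\Phi|^2:\ \Phi\text{ admissible}\Big\}.
\end{equation}
If $\zeta\in C_0^\infty$ equals one near $\supp h\times[-\delta,\delta]$,
admissibility is equivalent to $\Phi+\zeta u\in H_0^1(\Pi_h)$. We call
$\Phi$ \emph{smooth} if $\Phi+\zeta u\in C_0^\infty(\Pi_h)$. Such functions
are dense among the admissible ones, and for them $u+\Phi$, extended by
zero, is Lipschitz.

Write $\tau[\Phi]:=\int_T|\nabla\Phi|^2$ and $g:=\Phi(\cdot,2\delta)$. Above
the cut, $\Phi$ can be replaced by any $H^1$ function with the same trace.
Moreover, $\Phi=h$ at $u=-h(x)$ for a.e.\ $x$. Consequently
\begin{equation}\label{cut}
 \cD(h)=\inf_\Phi\big(\tau[\Phi]+|g|_{1/2}^2\big),\qquad
 \|g-h\|^2\le3\delta\,\tau[\Phi].
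\end{equation}

\begin{lemma}\label{bounds}
(a) $\displaystyle\cD(h)\ge\int\frac{|\xi|}{1+3\delta|\xi|}\,|\hat h|^2d\xi$.

\noindent(b) If $k\le h$ has compact support and Lipschitz constant $\ell$,
then
$$
 \cD(h)\le\|h-k\|_1+(1+\ell)^2|k|_{1/2}^2 .
$$
(c) Let $h^\flat(x):=\inf_{s\in\R}\{h(x+s\mathbf e_1)+|s|\}$, where
$\mathbf e_1$ is the first coordinate vector. There is an absolute constant
$c>0$ such that $\tau[\Phi]\ge c\|h-h^\flat\|_1$ for every admissible
$\Phi$. In particular, $\cD(h)\ge c\|h-h^\flat\|_1$.
\end{lemma}
\PF (a) Use (\ref{cut}) and minimize
$(3\delta)^{-1}|\hat g-\hat h|^2+|\xi||\hat g|^2$ pointwise.

(b) Take an $H^1$ extension $G$ of $k$ to the half-space. Put
$\Phi=G(x,u+k(x))$ in $\Pi_k$ and $\Phi=-u$ in $\Pi_h\setminus\Pi_k$.

(c) We may assume $\Phi$ smooth. Let $\Psi$ be $u+\Phi$ extended by zero,
and let $F:=|\nabla\Phi|1_T$. Denote by $M_1$ and $M_u$ the non-centred
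one-dimensional maximal operators in $x^1$ and $u$.

Suppose that $-h(x)<u<-h^\flat(x)$. Then there is $s\ne0$ with
$u+|s|<-h(x+s\mathbf e_1)\le\delta$. For $0\le t\le|s|$ the function $\Psi$
vanishes at $(x+s\mathbf e_1,u+t)$, so
$|\Psi(x,u+t)|\le|s|\,M_1F(x,u+t)$. On the other hand,
$$
 t=\Psi(x,u+t)-\Psi(x,u)-\int_u^{u+t}\Phi_u .
$$
Averaging over $t\in(0,|s|)$ gives $\frac12\le M_uM_1F+M_1F+M_uF$ at
$(x,u)$. The points considered form a set of measure $\|h-h^\flat\|_1$, and
the maximal operators are bounded in $L^2$.\qed

We now relate $\cD$ to the higher transverse modes. Put
$j[f]:=\inf\{p[\phi]:\phi\in\cA(f)\}$. Let $\bar f$ be the mean of $f$ over
$B$, and $\|\cdot\|_B$ the norm of $L^2(B)$.

\begin{lemma}\label{J}
With $J:=j[\eta]$ we have
\begin{align}
 j[f]&=\bar f^2J+\cO\big(\sqrt\delta\,(\bar f^2J+\|\nabla f\|_B^2)\big),
 \label{J1}\\
 J&=\cD(h)+\int(\Lambda_\bot-|\xi|)|\hat h|^2d\xi
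 +\cO\big(\sqrt\delta\,(\cD(h)+\|h\|^2)\big).\label{J2}
\end{align}
\end{lemma}
\PF The function $-f\sin u\,\min\{1,(2-u/\delta)_+\}$ belongs to $\cA(f)$,
so $j[f]\le C\delta\|f\|_{H^1}^2$. The conditions defining $\cA(f)$ are
linear in $(f,\phi)$, hence $\sqrt j$ is a seminorm. It vanishes on
$(1-\eta)f$, because $0\in\cA((1-\eta)f)$. Writing
$f=\bar f\eta+\eta(f-\bar f)+(1-\eta)f$ and using the Poincar\'e
inequality, we obtain
$|\sqrt{j[f]}-|\bar f|\sqrt J|\le C\sqrt\delta\,\|\nabla f\|_B$. This gives
(\ref{J1}).

The formula $\phi=\Phi\,\frac{\sin u}u$ is a bijection between the
restrictions to $T$ of admissible functions and those of elements of
$\cA(\eta)$. Given $\Phi|_T$, let $P$ be the minimum of $p[\phi]$ over the
continuations of $\phi$ above the cut. By (\ref{Lperp}),
$$
 P=\int_T|\nabla\phi|^2
 +\Big(\frac{\sin2\delta}{2\delta}\Big)^2\int\Lambda_\bot|\hat g|^2d\xi .
$$
On $T$ the function $\frac{\sin u}u-1$ and its derivative are
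$\cO(\delta)$, and $\int_T\Phi^2\le C\delta(\|h\|^2+\tau[\Phi])$. Since
$\Lambda_\bot-|\xi|$ is bounded, (\ref{cut}) also yields
$$
 \Big|\int(\Lambda_\bot-|\xi|)\big(|\hat g|^2-|\hat h|^2\big)d\xi\Big|
 \le C\sqrt\delta\,\big(\tau[\Phi]+\|h\|^2\big).
$$
Therefore
$$
 P=(1+\cO(\sqrt\delta))\big(\tau[\Phi]+|g|_{1/2}^2\big)
 +\int(\Lambda_\bot-|\xi|)|\hat h|^2d\xi+\cO(\sqrt\delta\,\|h\|^2),
$$
and (\ref{J2}) follows on taking the infimum over $\Phi$.\qed

\subsection{The weak-coupling formula}

It remains to solve an $N$-dimensional problem for $f$. Write $\mu=\mu_m$
and $\cG:=\frac2\pi(-\Delta+m^2)^{-1}$. This operator is the convolution
with $e^{-m|x|}/(\pi m)$ if $N=1$, and with $K_0(m|x|)/\pi^2$ if $N=2$. The
gradient of the kernel is bounded by $C|x|^{1-N}$. Uniformly on bounded
sets, the kernel equals
\begin{equation}\label{kernel}
 \frac1\mu-\Gamma(x)+\cO(\mu),\qquad
 \Gamma(x):=\begin{cases}|x|/\pi,&N=1,\\
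 (\ln\frac{|x|}2+\gamma)/\pi^2,&N=2,\end{cases}
\end{equation}
where $\gamma$ is Euler's constant. Put
$[f,g]:=\iint f(x)\Gamma(x-x')g(x')\,dx\,dx'$ and
\begin{equation}\label{R}
 \cR(h):=\int(\Lambda_\bot-|\xi|)|\hat h|^2d\xi+[h,h].
\end{equation}
This is a bounded quadratic form on $L^2(B)$. We abbreviate
$$
 \cK:=\av h-\cD(h)-\cR(h),\qquad \cN:=\cD(h)+\|h\|^2+\delta|\av h| .
$$

Consider those $m$ for which $0<\mu\le(|B|+1)\delta$. They satisfy
$m^2\le\delta$ when $\delta$ is small. Let $\omega:=1_B/|B|$ and
$h_0:=h-\av h\omega$. By the Poincar\'e inequality,
$$
 \tfrac12\av{f^2\sin2h}=\bar f^2\av h+2\bar f\av{h_0f}
 +\cO\big(\delta(\bar f^2\|h\|^2+\|\nabla f\|_B^2)\big).
$$
Lemmas~\ref{split} and~\ref{J} thus give
\begin{align}
 \inf_{\phi\in\cA(f)}q_m[\psi]={}&\frac\pi2e_m[f]-2\bar f\av{h_0f}
 +\bar f^2(J-\av h)\nonumber\\
 &+\cO\big(\delta^{3/2}e_m[f]+\sqrt\delta\,\|\nabla f\|_B^2
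 +\sqrt\delta\,\bar f^2\cN\big).\label{reduced}
\end{align}
If $\bar f=0$, this is non-negative. That condition has codimension one and
$m$ can be arbitrarily small. By the minimax principle, the spectrum below
$1$ consists of at most one simple eigenvalue.

Now let $\bar f=1$. Under this constraint the functional
$I[f]:=\frac\pi2e_m[f]-2\av{h_0f}$ is minimized by
$$
 f_*=\cG(h_0+\nu\omega),\qquad
 \nu=\frac{1-\av{\omega\,\cG h_0}}{\av{\omega\,\cG\omega}},
$$
and $I[f]=I[f_*]+\frac\pi2e_m[f-f_*]$. Since $\av{h_0}=0$, the properties of
the kernel imply
$$
 \nu=\cO(\mu),\qquad\|\nabla f_*\|_B\le C(\mu+\|h\|),\qquad
 e_m[f_*]\le C(\mu+\|h\|^2).
$$
With $s:=\mu-\av h$, so that $h_0+\mu\omega=h+s\omega$, they also give
\begin{align*}
 I[f_*]&=\frac{(1-\av{\omega\,\cG h_0})^2}{\av{\omega\,\cG\omega}}
 -\av{h_0\,\cG h_0}\\
 &=\mu+[h+s\omega,h+s\omega]+\cO\big(\mu(\mu+\|h\|)^2\big).
\end{align*}

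In the remainder of (\ref{reduced}) write $f=f_*+(f-f_*)$. The contribution
of $f-f_*$ is at most $C\sqrt\delta\,e_m[f-f_*]$, which is absorbed by
$\frac\pi2e_m[f-f_*]$. For the other terms we use $|s|+\|h\|\le C\delta$
and $\mu\le|s|+|\av h|$. Together with (\ref{J2}) this shows that
$$
 \inf_{\bar f=1}q_m[\psi]=\mu-\cK+\cO\big(\delta|s|+\sqrt\delta\,\cN\big).
$$
Here $|s|\le|\mu-\cK|+C\cN$. The infimum is therefore positive if
$\mu>\cK+C\sqrt\delta\,\cN$, and negative if $\mu<\cK-C\sqrt\delta\,\cN$.
Finally, $\cK+C\sqrt\delta\,\cN\le|B|\delta+\cO(\delta^2)$, so the range of
$\mu$ we have considered is large enough. We have proved the main result.

\begin{thm}\label{main}
For every $R>0$ there are $\delta_0,C>0$ with the following property. Let
$h$ be a profile with $\supp h\subset B_R$ and $|h|\le\delta\le\delta_0$.
Then the spectrum of the Dirichlet Laplacian on $\Omega_h$ below $1$ is
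empty or consists of one simple eigenvalue, and
$$
 \mu(h)=\big(\av h-\cD(h)-\cR(h)+\rho\big)_+,\qquad
 |\rho|\le C\sqrt\delta\,\big(\cD(h)+\|h\|^2+\delta|\av h|\big),
$$
with $\cD$ and $\cR$ given by (\ref{D}) and (\ref{R}).
\end{thm}

\section{The asymptotic expansion}

For a fixed compactly supported profile $v$, Theorem~\ref{main} reads
\begin{equation}\label{fixed}
 \mu(\lambda v)=\Big(\lambda\av v-(1+\cO(\sqrt\lambda))\,\cD(\lambda v)
 -\lambda^2\cR(v)+\cO(\lambda^{5/2})\Big)_+ .
\end{equation}
We shall use the largest $L$-Lipschitz minorant of a profile,
$$
 v_L(x):=\inf_{x'}\{v(x')+L|x-x'|\}.
$$
By lower semicontinuity, $v_L$ increases to $v$ pointwise as $L\to\infty$.

\subsection{The leading order}

Lemma~\ref{bounds}(b) with $k=\lambda v_L$ gives
$\limsup\lambda^{-1}\cD(\lambda v)\le\|v-v_L\|_1$ for each $L$. Thus
$\cD(\lambda v)=o(\lambda)$. For every compactly supported profile and
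small $\lambda$ there is consequently no eigenvalue below $1$ if
$\av v<0$. If $\av v>0$, there is exactly one, and
$\mu(\lambda v)\sim\lambda\av v$.

Compact support can be relaxed. We use a result on Schr\"odinger operators
which goes back to Simon and Klaus; in the following form it is the case
$p=2$ of \cite[Thms.~2.1, 2.2]{EFK}. If $W\in L^1\cap L^\infty(\R^N)$ and
$\av W>0$, the bottom $-m^2$ of the spectrum of
$-\Delta-\frac2\pi\lambda W$ satisfies
\begin{equation}\label{schr}
 \mu_m=\lambda\av W+o(\lambda)\qquad\text{as }\lambda\to0+.
\end{equation}

\begin{thm}\label{lead}
Let $v$ be an integrable profile with $\av v>0$, and suppose that $v\ge-V$
for some integrable Lipschitz function $V$. For small $\lambda>0$ the
spectrum of the Dirichlet Laplacian on $\Omega_{\lambda v}$ below $1$ is
then discrete and non-empty, and $\mu(\lambda v)=\lambda\av v+o(\lambda)$.
\end{thm}
\PF Fix a small $\varepsilon>0$. Put $h=\lambda v$ and
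$\delta=\varepsilon^{-1}\sup|h|$. For small $\lambda$ and $m^2\le\delta$,
Lemma~\ref{split} gives
$$
 q_m[\psi]\ge\frac\pi2(1-\varepsilon)e_m[f]
 -\lambda\av{(v+\varepsilon|v|)f^2}.
$$
The potential is relatively form-compact, so for each $m>0$ the right-hand
side is non-negative on a subspace of finite codimension. This proves
discreteness. Using (\ref{schr}) and letting $\varepsilon\to0$, we also get
$\limsup\mu(\lambda v)/\lambda\le\av v$.

For large $L$ we have $-V\le v_L\le v$, hence $v_L\to v$ in $L^1$. By domain
monotonicity it suffices to prove the opposite bound for Lipschitz $v$. Let
$$
 w(x,u):=\mathrm{sgn}\,h(x)\,\big(|\sin h(x)|-\varepsilon(u+h(x))\big)_+ .
$$
This function equals $\sin h$ on the wall and vanishes for
$u+h\ge|h|/\varepsilon$. For small $\lambda$ it satisfies
$|\nabla w|\le3\varepsilon$. Thus $fw\in\cA(f)$ and
$p[fw]\le18\varepsilon\av{|h|f^2}+2\delta^3\|\nabla f\|^2$. By
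Lemma~\ref{split},
$$
 q_m[f(\sin u+w)]\le\frac\pi2(1+\varepsilon)e_m[f]
 -\lambda\av{(v-20\varepsilon|v|)f^2}.
$$
Another application of (\ref{schr}) finishes the proof.\qed

The hypothesis involving $V$ has no counterpart for Schr\"odinger
operators, but here it cannot be dropped.

\begin{prop}
There is $v\in C^\infty\cap L^1(\R^N)$, tending to zero at infinity, such
that $\av v>0$ and $\mu(\lambda v)=0$ for all small $\lambda>0$.
\end{prop}
\PF Let $K:=2+4/c$, with $c$ from Lemma~\ref{bounds}(c). Choose
$v_0,w_1,w_2,\ldots$ in $C_0^\infty$, with disjoint supports escaping to
infinity, such that
$$
 0\le v_0\le1,\quad\av{v_0}=1,\qquad 0\le w_j\le1/j,\quad\av{w_j}=K .
$$
Consider $h=\lambda(v_0-w_j\vartheta)$ with a smooth $\vartheta$,
$0\le\vartheta\le1$. By Theorem~\ref{main} there are
$\lambda_j\downarrow0$, independent of $\vartheta$, such that $\mu(h)=0$
whenever $\lambda\le\lambda_j$ and $\cD(h)\ge4\lambda$.

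Given $s_j>0$, take $\vartheta=\vartheta_j(x^1)$ equal to one on
$s_j\mathbb Z$ and so concentrated there that
$\av{w_j\vartheta_j}\le2^{-j-1}$. On $\supp w_j$ we have
$h^\flat\le-\lambda w_j+C_js_j$, where $C_j$ does not depend on $s_j$ or
$\vartheta_j$. If $s_j$ is small enough, then
$\|h-h^\flat\|_1\ge(K-2)\lambda$ for all
$\lambda\in[\lambda_{j+1},\lambda_j]$, and hence $\mu(h)=0$ for these
$\lambda$. By domain monotonicity, $v:=v_0-\sum_jw_j\vartheta_j$ has the
required properties.\qed

\subsection{The second order}

From now on $v$ is a compactly supported profile. Put
$$
 Q(v):=|v|_{1/2}^2+\cR(v)=\int\Lambda_\bot|\hat v|^2d\xi+[v,v]
 \ \in(-\infty,+\infty].
$$
Inserting the series (\ref{Lambda}), one sees that for smooth $v$ the
number $-\pi^{2-N}Q(v)$ is the coefficient $m_2$ of \cite{BEGK}, where the
displacement is $\lambda\pi v$. Lemma~\ref{bounds}(a) shows that
\begin{equation}\label{liminf}
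 \liminf_{\lambda\to0+}\lambda^{-2}\cD(\lambda v)\ge|v|_{1/2}^2 .
\end{equation}
Outside $H^{1/2}$ the correction is thus of larger order than $\lambda^2$.

As an example take $N=1$ and $v=1_{(-b,b)}$, for which
$|\hat v|^2=\frac2\pi\xi^{-2}\sin^2b\xi$. The trapezoid $v_L$ satisfies
$\|v-v_L\|_1=1/L$ and $|v_L|_{1/2}^2=\frac2\pi\ln L+\cO(1)$. We apply
Lemma~\ref{bounds}(a), and Lemma~\ref{bounds}(b) with $k=\lambda v_L$,
where $L=\varepsilon/\lambda$ and $\varepsilon$ is arbitrarily small. This
gives
$$
 \mu(\lambda v)=2b\lambda
 -\Big(\frac2\pi+o(1)\Big)\lambda^2\ln\frac1\lambda .
$$
In particular, the analyticity in $\lambda$ established in
\cite{BGRS,BEGK} does not extend to general profiles.

To decide when the bound (\ref{liminf}) is the limit, we introduce
$$
 \theta_v(L):=\inf\Big\{L\|v-k\|_1
 +\int z\,\big(L+L^{-1}|\nabla z|^2\big)\,dx\Big\}.
$$
The infimum is over compactly supported $k$ and $z$ such that $k$ is
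$L$-Lipschitz, $z\ge0$ is continuous and belongs to $H^1$, and $k-z\le v$
everywhere. We call $v$ \emph{tame} if $v\in H^{1/2}$ and
$\theta_v(L)\to0$ as $L\to\infty$.

H\"older profiles of exponent $\alpha>\frac12$ are tame: take $k=v_L$ and
$z=0$, and note that $v-v_L=\cO(L^{-\alpha/(1-\alpha)})$. Continuous
profiles in $H^1$ are tame as well. For them let $k$ be the convolution of
$v$ with an even mollifier of scale $C/L$, so that $\|v-k\|=o(1/L)$, and
let $z=(k-v)_+$.

\begin{thm}\label{second}
For a compactly supported profile $v$ the following are equivalent:

(i) $v\in H^{1/2}$ and $\lambda^{-2}\cD(\lambda v)\to|v|_{1/2}^2$ as
$\lambda\to0+$;

(ii) $v$ is tame.

\noindent For strips they are also equivalent to

(iii) $v\in H^{1/2}$ and $L\|v-v_L\|_1\to0$ as $L\to\infty$.

\noindent In particular, if $\av v>0$, the expansion
$\mu(\lambda v)=\lambda\av v-\lambda^2Q(v)+o(\lambda^2)$ holds if and only
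if $v$ is tame.
\end{thm}
\PF The last claim follows from the equivalence and (\ref{fixed}). The
choice $k=v_L$, $z=0$ shows that (iii) implies (ii).

\smallskip
\emph{(ii) implies (i).} Fix $\varepsilon\in(0,1)$ and an $H^1$ extension
$G(x,t)$ of $v$ to $t>0$ with
$\|\nabla G\|^2\le|v|_{1/2}^2+\varepsilon$. Let $L=\varepsilon/\lambda$, and
choose $k,z$ for which the functional defining $\theta_v(L)$ is $o(1)$.
With $t:=u+\lambda k(x)$ put $\Psi:=0$ for $t\le0$ and
$$
 \Psi:=\min\big\{(t+\lambda G-\lambda k)_+,\ 2t,\ 4(t-\lambda z)_+\big\}
 \qquad\text{for }t>0 .
$$
The last entry is continuous, locally in $H^1$, and zero outside
$\Pi_{\lambda v}$. Hence $\Psi$ belongs locally to
$H_0^1(\Pi_{\lambda v})$. For $t>0$ the function $\Phi:=\Psi-u$ equals
$\lambda G(x,t)$ outside the set
$$
 A:=\{0<t\le\lambda|G-k|\}\cup\{0<t\le2\lambda z\}.
$$
Hardy's inequality gives $(G-v)/t\in L^2$, and therefore
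$$
 |A|\le\Big|\Big\{\frac{|G-v|}t\ge\frac1{2\lambda}\Big\}\Big|
 +2\lambda\|v-k\|_1+2\lambda\|z\|_1=o(\lambda^2).
$$

Almost everywhere on $\{t>0,\ \Phi\ne\lambda G\}$ we have
$|\nabla\Phi|\le C(1+\lambda|\nabla z|1_{\{t\le2\lambda z\}})$, since the
third entry can be the smallest only if $t\le2\lambda z$. On
$\Pi_{\lambda v}\cap\{t\le0\}$, a set of measure at most
$\lambda\|v-k\|_1$, we have $|\nabla\Phi|=1$. On both sets
$|\Phi|$ is bounded by a constant plus a square integrable function. So
$\Phi$ is admissible, and
$$
 \cD(\lambda v)\le(1+\varepsilon)^2\lambda^2\|\nabla G\|^2+C|A|
 +C\lambda^3\!\int z|\nabla z|^2+\lambda\|v-k\|_1 .
$$
The last three terms are $o(\lambda^2)$. Letting $\varepsilon\to0$ and using
(\ref{liminf}), we get (i).

\smallskip
\emph{(i) implies (iii) for strips.} For either value of $N$, put
$h=\lambda v$ and $\delta=2\lambda\sup|v|$. Choose smooth admissible
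functions $\Phi$ with energy $\lambda^2|v|_{1/2}^2+o(\lambda^2)$. By
(\ref{cut}), $g/\lambda\to v$ in $L^2$, so
$\liminf\lambda^{-2}|g|_{1/2}^2\ge|v|_{1/2}^2$. As
$\tau[\Phi]+|g|_{1/2}^2$ does not exceed the energy, it follows that
\begin{equation}\label{thin}
 \tau[\Phi]=o(\lambda^2).
\end{equation}
If $N=1$, then $h^\flat=\lambda v_{1/\lambda}$, and Lemma~\ref{bounds}(c)
gives (iii).

\smallskip
\emph{(i) implies (ii).} We keep $\Phi$ and $\delta$, and set
$L=1/\lambda$. First we construct $k$. Extend $v$ to
$G\in H^1(\R^{N+1})$. The standard Lipschitz truncation
\cite[Sec.~6.6.3]{EG} provides $L$-Lipschitz functions $G^L$ with
$|\{G\ne G^L\}|=o(L^{-2})$. Put $k:=G^L(\cdot,0)$. Integration along
vertical lines gives
$$
 \|v-k\|_1\le\int_{\{G\ne G^L\}}(|\nabla G|+L)=o(1/L).
$$
Truncating $k$ between $\pm\eta\sup|v|$ preserves this bound and, for large
$L$, the Lipschitz constant. Then $r:=\lambda(k-v)$ satisfies
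$|r|\le\delta$ and $\|r\|_1=o(\lambda^2)$.

Next we construct $z$. Let $\Psi$ be $u+\Phi$ extended by zero. In the
variables $x$ and $t=u+\lambda k(x)\in(0,\delta)$ define
$$
 Y:=(t/2-\Psi_+)_+,\qquad S:=\{Y>0\}.
$$
The function $Y$ is Lipschitz and has bounded support. It vanishes at
$t=0$ and equals $t/2$ for $t\le r(x)$. At a point of $S$ with $t>4|r|$,
the height $\sigma=t-r$ above the wall exceeds $3t/4$, so that
$\Psi<2\sigma/3$. Since $\Psi=\sigma+\int_{-h}^u\Phi_u$, the mean of
$|\Phi_u|$ over $(-h,u)$ exceeds $1/3$ there. Hardy's inequality and
(\ref{thin}) now give
$$
 |S|\le4\|r\|_1+36\tau[\Phi]=o(\lambda^2),\qquad
 \|\nabla Y\|^2\le C(|S|+\tau[\Phi])=o(\lambda^2).
$$

Put $Z(x):=\big(12\int_0^\delta Y^2dt\big)^{1/2}$. Then $Z^{2/3}\ge r$
everywhere and $\|\nabla Z\|^2\le12\|\nabla Y\|^2$. Let $\ell(x)$ be the
length of the section of $S$ over $x$, and $a(x):=\int_0^\delta Y_t^2dt$.
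We have $Y^2\le\ell a$, so $Z^2\le12\ell^2a$ and $Z^{2/3}\le C(\ell+a)$.

Finally let $\lambda z:=\max\{Z^{2/3},\varepsilon\tilde\eta\}$, where
$\tilde\eta\ge0$ is a cut-off function equal to one on $\supp Z$. Then $z$
is Lipschitz, $k-z\le v$, and
$$
 \lambda^2\int z\,\big(L+L^{-1}|\nabla z|^2\big)
 \le\int Z^{2/3}+\frac49\|\nabla Z\|^2+C(\tilde\eta)\,\varepsilon .
$$
For sufficiently small $\varepsilon=\varepsilon(\lambda)$ the right-hand
side is $o(\lambda^2)$. Hence $\theta_v(L)\to0$.\qed

\subsection{Zero added volume}

If $\av v=0$, letting $m\to0$ in $\av{v\,\cG v}$ and using (\ref{kernel})
gives $[v,v]=-\frac2\pi\int|\xi|^{-2}|\hat v|^2d\xi$. Therefore
\begin{equation}\label{Qcrit}
 Q(v)=\int\Lambda(\xi)|\hat v(\xi)|^2d\xi .
\end{equation}
Frequencies below $\sqrt3/2$ favour binding, and higher ones oppose it.

\begin{thm}\label{crit}
Let $v$ be a compactly supported profile with $\av v=0$.

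(a) If $Q(v)>0$, in particular if $v\notin H^{1/2}$, there is no spectrum
below $1$ for small $\lambda>0$.

(b) If $v$ is tame and $Q(v)<0$, there is exactly one eigenvalue below $1$
for small $\lambda>0$, and $\mu(\lambda v)=\lambda^2|Q(v)|+o(\lambda^2)$.

(c) The hypotheses of (b) hold if $v\ne0$ is continuous, belongs to $H^1$,
and
$$
 \|\nabla v\|^2\le\tfrac34\|v\|^2 .
$$
With any larger constant this condition no longer guarantees a weakly bound
state, even for $v\in C_0^\infty$.
\end{thm}
\PF Claims (a) and (b) follow from (\ref{fixed}), (\ref{liminf}) and
Theorem~\ref{second}. In (c) the profile is tame. The probability measure
$\|v\|^{-2}|\hat v|^2d\xi$ is not concentrated on a sphere, and the mean of
$|\xi|^2$ with respect to it is at most $3/4$. Since $\Lambda$ is increasing
and strictly concave in $|\xi|^2$, Jensen's inequality and (\ref{Qcrit})
give $Q(v)<0$.

For optimality take $r>\sqrt3/2$, a non-zero $\varphi\in C_0^\infty$, and
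$v=\partial_1(\varphi(x/s)\sin rx^1)$. As $s\to\infty$, the Fourier
transform of $\varphi(x/s)\sin rx^1$ concentrates at $\pm r\mathbf e_1$
with rapidly decaying tails. The function $\xi_1^2\Lambda(\xi)$ is locally
bounded and grows polynomially. Hence $\|\nabla v\|^2/\|v\|^2\to r^2$ and
$Q(v)/\|v\|^2\to\Lambda(r\mathbf e_1)>0$, so (a) applies.\qed

It was shown in \cite{BEGK} that every non-zero smooth profile of zero mean
binds once it is stretched enough. By (a), a single jump in a piecewise
smooth profile prevents this, however large the stretching. The next result
shows that tameness in (b) cannot be replaced by continuity.

\begin{prop}
For $N=1$ there is a continuous, compactly supported $v\in H^{1/2}$ with
$\av v=0$ and $Q(v)<0$, such that $\mu(\lambda v)=0$ for all small
$\lambda>0$.
\end{prop}
\PF Take $v_0\in C_0^\infty$ with $\av{v_0}=0$ and $Q(v_0)<0$, and
$\varphi\in C_0^\infty$ with $\av\varphi=1$. Let $I_j$ be disjoint open
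intervals in a bounded set away from both supports. Mark $j^3$ points in
$I_j$. Choose $L_j\uparrow\infty$ so that the intervals of radius
$1/(jL_j)$ about these points are disjoint and lie in $I_j$.

Points have zero $H^{1/2}$-capacity on the line. Hence there are continuous
functions $w_j$ supported in $I_j$, equal to $1/j$ at the marked points,
with
$$
 0\le w_j\le1/j,\qquad\|w_j\|_{H^{1/2}}\le2^{-j},\qquad
 L_{j+1}\|w_j\|_1\le1 .
$$
Put $w:=\sum_{j\ge j_0}w_j$ and $v:=v_0-w+\av w\varphi$. This function is
continuous and has zero mean, and $Q(v)<0$ if $j_0$ is large.

Let $L\in[L_j,L_{j+1}]$ with $j\ge j_0$. Around each marked point of $I_j$
the function $-v_L$ lies above a triangle of area $1/(j^2L)$. Thus
$L\|v-v_L\|_1\ge j-1$. Lemma~\ref{bounds}(c) gives
$\lambda^{-2}\cD(\lambda v)\to\infty$, and (\ref{fixed}) concludes the
proof.\qed

We turn to the condition (\ref{EV1}). Let $X_b$ be the space of functions
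in $H^{1/2}(\R^N)$ which vanish outside $B_b$. Let $H_b$ be the Laplacian on
the straight region $\Omega_0$ with the Neumann window $B_b\times\{0\}$.
Its form domain consists of the functions in $H^1(\Omega_0)$ with zero
trace at $u=\pi$ and trace in $X_b$ at $u=0$. The number of its eigenvalues
below $1$, counted with multiplicity, is non-decreasing in $b$. We set
$$
 b_*:=\sup\{b:\ H_b\text{ has at most one eigenvalue below }1\}.
$$
Over the window the lowest transverse eigenvalues are $1/4$ and $9/4$.
Bracketing at $|x|=b$ therefore gives
$$
 \frac\pi{\sqrt3}\le b_*\le\frac{2\pi}{\sqrt3}\quad(N=1),\qquad
 \frac{2j_{1,1}'}{\sqrt3}\le b_*\le\frac{2j_{1,1}}{\sqrt3}\quad(N=2),
$$
where $j_{1,1}$ and $j_{1,1}'$ are the first positive zeros of the Bessel
function $J_1$ and of its derivative. In particular, $b_*$ exceeds the
constant in (\ref{EV1}).

\begin{thm}\label{radius}
(a) If $b<b_*$, there is $\delta_b>0$ such that $\mu(h)=0$ for every profile
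$h$ with $\supp h\subset\overline{B_b}$, $|h|\le\delta_b$ and $\av h\le0$.

(b) If $b>b_*$, there is $v\in C_0^\infty(B_b)$ with $\av v=0$ such that
$\mu(\lambda v)>0$ for all small $\lambda>0$.
\end{thm}
\PF We first claim that $H_b$ has at least two eigenvalues below $1$ if and
only if $Q(v)<0$ for some $v\in X_b$ of zero mean. For $m>0$ let $Q_m$ be
the form (\ref{Qcrit}) with $|\xi|^2$ replaced by $|\xi|^2+m^2$ in
$\Lambda$. By Sec.~2.1, $Q_m(g)$ is the minimum of $q_m$ over the functions
on $\Omega_0$ with traces $g$ at $u=0$ and zero at $u=\pi$, and the
minimizer is linear in $g$. The number of eigenvalues of $H_b$ below
$1-m^2$ is thus the negative index of $Q_m$ on $X_b$.

A two-dimensional negative subspace contains a non-zero $v$ of zero mean,
and then $Q(v)\le Q_m(v)<0$. Conversely, (\ref{Lperp}) and (\ref{kernel})
give $Q_m(g)=Q(g)-\av g^2/\mu_m+o(1)$ as $m\to0$. If $\av v=0$, $Q(v)<0$ and
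$\av g\ne0$, the form $Q_m$ is therefore negative definite on the span of
$v$ and $g$ for small $m$. This proves the claim. Since $C_0^\infty(B_b)$ is
dense in $X_b$, part (b) follows from Theorem~\ref{crit}(b).

Suppose that (a) fails. Then there are profiles $h_i$ supported in
$\overline{B_b}$ with $\delta_i:=\sup|h_i|\to0$, $\av{h_i}\le0$ and
$\mu(h_i)>0$. By Theorem~\ref{main},
$$
 (1-o(1))\big(|\av{h_i}|+\cD(h_i)\big)<-\cR(h_i)+o(1)\|h_i\|^2 .
$$
In particular $\|h_i\|>0$. The functions $v_i:=h_i/\|h_i\|$ satisfy
$\av{v_i}\to0$ and, by Lemma~\ref{bounds}(a),
$$
 \int\frac{|\xi|}{1+3\delta_i|\xi|}\,|\hat v_i|^2d\xi
 \le-\cR(v_i)+o(1)\le C .
$$
Hence $\limsup_i\int_{|\xi|>K}|\hat v_i|^2\le C/K$ for every $K$. As the
supports are bounded, a subsequence converges in $L^2$. Its limit $v$ has
$\|v\|=1$ and $\av v=0$, and Fatou's lemma gives $v\in X_b$ and $Q(v)\le0$.

For $1<s<b_*/b$ the function $v(\cdot/s)$ belongs to $X_{sb}$ and has zero
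mean. Strict monotonicity of $\Lambda$ yields
$$
 Q(v(\cdot/s))=s^N\int\Lambda(\xi/s)|\hat v|^2d\xi<s^NQ(v)\le0 .
$$
By the claim, $H_{sb}$ has at least two eigenvalues below $1$. This
contradicts $sb<b_*$.\qed

Theorems~\ref{crit}(c) and~\ref{radius} give the optimal forms of
(\ref{EV2}) and (\ref{EV1}), and the non-existence statement is uniform in
the profile. We do not decide the borderline cases $Q(v)=0$ and $b=b_*$,
which lie within the remainder of Theorem~\ref{main}. For a fixed smooth
profile the higher terms can be computed by the method of \cite{BEGK}.

\end{document}
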